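\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathcal{Z}}

\begin{document}

\title{Isotropic charged fluid stars without spherical symmetry\\ in general relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the Einstein--Maxwell equations for a static charged perfect fluid whose spatial metric is $N^{-2k}h$, where $N$ is the lapse and $h$ has constant curvature. No symmetry and no form of the charge distribution are assumed. For flat $h$ this is the isotropic ansatz of Bayin and of Das et al., and we prove that it then contains no star with positive density and pressure. For curved $h$ every star is spherical unless $k=2\pm\sqrt3$. At these two exponents the equation for $N^2$ is linear, and charged regions with different centres can be superposed. This gives exact stars with positive pressure that obey the energy conditions, have a Schwarzschild exterior and have no spatial symmetry. Finally, we show that every regular spherical perfect fluid star, charged or neutral, is a limit of charged stars that have no spatial symmetry and exactly the same exterior.
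\end{abstract}

\section{Introduction}

Since the work of Tolman \cite{Tolman}, exact static stellar models have usually been found by imposing spherical symmetry together with a simplifying relation. Bayin \cite{Bayin} used isotropic coordinates and the relation
\begin{equation}
ds^2=A\Phi^{-a}dt^2-B\Phi^{b}\,d\mathbf{x}^2 . \label{bayin}
\end{equation}
Das, Ray, Radinschi, Rahaman and Ray \cite{Das} added an electric field of the prescribed form $E^2=K^2\Phi^d/r^4$. They obtained two families of spherical solutions and joined them to the Reissner--Nordstr\"om metric. For $K\neq0$ these solutions are singular at the centre, and the authors report a negative energy density. Outside the class (\ref{bayin}), regular charged spheres are plentiful. We mention the solutions of Guilfoyle \cite{Guilfoyle}, their study by Lemos and Zanchin \cite{LZ}, and the classification and generating methods of Ivanov \cite{Ivanov1,Ivanov2}.

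Much less is known when symmetry is not assumed. A neutral static fluid star is spherical if its spatial metric is conformally flat, as Lindblom \cite{Lindblom} showed, or if it has a suitable barotropic equation of state, as Masood-ul-Alam \cite{Masood} showed. Gonz\'alez and Vera \cite{GV} studied the corresponding conformally flat problem in electrovacuum. Non-spherical static bodies are known for elastic matter \cite{ABS} and for collisionless matter \cite{AKR}. Hern\'andez-Pastora and Herrera \cite{HH} found axisymmetric sources of the Schwarzschild metric. In all three cases the stresses are anisotropic.

For charged perfect fluids, the known exact solutions without symmetry are the Majumdar--Papapetrou dust solutions \cite{Majumdar,Papapetrou,Gurses} and their extension by Ida \cite{Ida}, which is the work closest to ours. In Ida's solutions the pressure is a constant multiple of $g_{tt}$. It therefore cannot vanish at a regular surface unless it vanishes everywhere, as Guilfoyle \cite{Guilfoyle} pointed out. To our knowledge, no isolated static charged perfect fluid star with positive pressure and without spherical symmetry has been given before.

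In this article we keep the power law in (\ref{bayin}), with exponent $k=b/a$. We drop spherical symmetry and the assumption on $E$, and we allow the flat metric $d\mathbf{x}^2$ to be replaced by any metric of constant curvature $\kappa$. We obtain four results.
\begin{enumerate}
\item We find the general local solution (Theorem \ref{local}). The two families of Ref.~\cite{Das} correspond to one choice of a free function in it.
\item For $\kappa=0$ there is no star with positive density and pressure, whatever the exponents, the shape and the charge distribution. For $\kappa\ne0$ all stars are spherical unless $k=2\pm\sqrt3$ (Theorem \ref{rigid}).
\item For $k=2\pm\sqrt3$ there are exact stars with no spatial symmetry (Theorem \ref{explicit}). One family is given in elementary closed form.
\item Every regular spherical star, of any mass, charge and radius, can be approximated by stars with no spatial symmetry and the same exterior (Theorem \ref{dense}). This star need not satisfy the power law.
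\end{enumerate}

Section 2 contains the field equations and their solution. Section 3 treats the boundary conditions. The stars are studied in Section 4, and Section 5 discusses the scope of the results.

\section{The Einstein--Maxwell equations and their general solution}

We use Gaussian units with $G=c=1$. The metric is $ds^2=N^2dt^2-g$, where the lapse $N=e^U>0$ and the Riemannian metric $g$ do not depend on $t$. The electromagnetic potential is $\phi\,dt$, and $E=N^{-1}|d\phi|_g$ is the field strength. For a fluid at rest with density $\rho$, pressure $p$ and charge density $\sigma$, the field equations are
\begin{align}
\Delta_gN&=N\left[4\pi(\rho+3p)+E^2\right], \label{lapse}\\
\mathrm{Ric}(g)&=N^{-1}\mathrm{Hess}_gN+\left[4\pi(\rho-p)+E^2\right]g-2N^{-2}d\phi^2, \label{ricci}\\
4\pi\sigma&=-\mathrm{div}_g\left(N^{-1}\mathrm{grad}_g\phi\right). \label{maxwell}
\end{align}
Here $d\phi^2=d\phi\otimes d\phi$. The Bianchi identity gives
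\begin{equation}
dp+(\rho+p)\,dU+\sigma N^{-1}d\phi=0. \label{euler}
\end{equation}
Equation (\ref{lapse}) and the trace of (\ref{ricci}) determine $\rho$ and $p$, and (\ref{maxwell}) determines $\sigma$. Thus only the trace-free part of (\ref{ricci}) has to be solved. All fields are smooth unless we say otherwise.

We consider the isotropic metrics
\begin{equation}
g=N^{-2k}h,\qquad h=\Omega^{-2}d\mathbf{x}^2,\qquad \Omega=1+\tfrac14\kappa r^2,\qquad r=|\mathbf{x}|, \label{ansatz}
\end{equation}
where $N$ and $\phi$ may depend on all three coordinates. The metric $h$ is that of the complete simply connected space $M_\kappa$ of constant curvature $\kappa$. For $\kappa=0$ we recover (\ref{bayin}) with $k=b/a$, after a constant rescaling of $\mathbf{x}$. The remaining case $a=0$ has constant $N$, which by (\ref{lapse}) is impossible for positive $\rho$ and $p$.

From now on $\nabla$, $\Delta$ and $|\cdot|$ without a subscript refer to $h$. We write $S\simeq T$ when two tensors differ by a function times $h$. The conformal transformation formulae give
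\begin{align*}
\mathrm{Ric}(g)&=k\nabla^2U+k^2dU^2+\left(2\kappa+k\Delta U-k^2|\nabla U|^2\right)h,\\
N^{-1}\mathrm{Hess}_gN&=\nabla^2U+(1+2k)\,dU^2-k|\nabla U|^2h .
\end{align*}
The field equations therefore reduce to
\begin{equation}
(k-1)\nabla^2U+(k^2-2k-1)\,dU^2+2N^{-2}d\phi^2\simeq0, \label{tf}
\end{equation}
and the matter variables are
\begin{align}
8\pi\rho&=N^{2k}\left[3\kappa+2k\Delta U-k^2|\nabla U|^2\right]-E^2, \label{rho}\\
24\pi p&=N^{2k}\left[-3\kappa+2(1-k)\Delta U+(k^2-2k+2)|\nabla U|^2\right]-E^2 . \label{p}
\end{align}

If $k=1$, then (\ref{tf}) says that $dN^2-d\phi^2$ is a multiple of $h$. This tensor has rank at most two, so it vanishes, and $8\pi p=-\kappa N^2$. These are the solutions of Refs.~\cite{Majumdar,Papapetrou,Ida}.

For $k\neq1$ put
\[
\gamma=\frac{k^2-2k-1}{k-1},\qquad u=\frac{2}{\gamma}N^{\gamma}\quad(u=2U\text{ if }\gamma=0).
\]
Then $du=2N^\gamma dU$, and (\ref{tf}) becomes
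\begin{equation}
\nabla^2u\simeq\lambda(u)\,d\phi^2,\qquad \lambda=\frac{4}{1-k}N^{\gamma-2}. \label{master}
\end{equation}
Differentiating $\lambda$ twice gives
\begin{equation}
\frac{d^2\lambda}{du^2}=\frac{2(k^2-4k+1)}{(k-1)^2}\,N^{-\gamma-2}. \label{luu}
\end{equation}
This singles out the exponents $k_\pm=2\pm\sqrt3$. For them $\gamma=2$, $u=N^2$, and $\lambda$ is constant.

Let $\Z$ be the space of functions with $\nabla^2z\simeq0$. Since $\nabla^2z\simeq\Omega^{-1}\partial^2(\Omega z)$, on any connected open set these are the functions
\[
z=(c_0+\mathbf{c}\cdot\mathbf{x}+c_1r^2)/\Omega .
\]
They extend to all of $M_\kappa$ and satisfy $\nabla^2z=(\mathrm{const}-\kappa z)h$. Hence $\Delta z$ and $|\nabla z|^2$ are functions of $z$. The regular level surfaces of a non-constant $z\in\Z$ are connected. Either they are concentric spheres, or they are all unbounded (planes, horospheres or equidistant surfaces).

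\begin{lemma}\label{parallel}
Suppose that $dv\neq0$, that the level surfaces of $v$ are totally umbilic, and that $|\nabla v|$ is constant on each of them. Then locally $v$ is a function of some $z\in\Z$ with $dz\ne0$. This $z$ is unique up to $z\mapsto c_1z+c_2$.
\end{lemma}

\begin{proof}
Choose $\tau=\tau(v)$ with $|\nabla\tau|=1$. Then $\nabla^2\tau=H(h-d\tau^2)$. By the Codazzi equation, $H$ is constant on an umbilic surface in $M_\kappa$, so $H=H(\tau)$. A solution $z(\tau)$ of $z''=Hz'$ with $z'\neq0$ has $\nabla^2z=z''h$. If $F(z)$ also belongs to $\Z$, then $F''dz^2\simeq0$, so $F''=0$.
\end{proof}

\begin{theorem}\label{local}
Let $k\neq1$. Near a point where $d\phi\neq0$, the solutions of (\ref{master}) are exactly the following. There is $z\in\Z$ with $dz\neq0$ such that $\phi=\varphi(z)$, and
\begin{enumerate}
\item[(i)] if $k\neq k_\pm$, then $u=f(z)$ with $f''=\lambda(f)\,\varphi'^2$;
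\item[(ii)] if $k=k_\pm$, then $N^2=z_0+f(z)$ with $z_0\in\Z$ arbitrary and $f''=\lambda\varphi'^2$.
\end{enumerate}
On a connected open set where $d\phi=0$, the solutions are $u\in\Z$.
\end{theorem}

\begin{proof}
The last statement is the definition of $\Z$. Since $\nabla^2f(z)\simeq f''dz^2$, the functions in (i) and (ii) are solutions.

For the converse we begin with a standard argument for Codazzi tensors with a double eigenvalue (see Chapter 16 of Ref.~\cite{Besse}). On $M_\kappa$ the tensor $S=\nabla^2u+\kappa uh$ satisfies $\nabla_iS_{jl}=\nabla_jS_{il}$. By (\ref{master}), $S=\alpha h+\lambda\,d\phi^2$ for some function $\alpha$. With subscripts on scalars denoting covariant derivatives, this gives
\[
\alpha_ih_{jl}-\alpha_jh_{il}+(\lambda_i\phi_j-\lambda_j\phi_i)\phi_l+\lambda(\phi_j\phi_{il}-\phi_i\phi_{jl})=0 .
\]
Let $n=\nabla\phi/|\nabla\phi|$, and let $X,Y$ be tangent to the equipotential surfaces. Contracting with $(X,Y,Y)$ for orthonormal $X,Y$ gives $X\alpha=0$. Contracting with $(n,X,Y)$ and with $(X,n,n)$ then gives
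\begin{equation}
\lambda|\nabla\phi|\,\nabla^2\phi(X,Y)=n(\alpha)\,h(X,Y),\qquad X\left(\lambda|\nabla\phi|\right)=0. \label{cod}
\end{equation}
Thus the equipotentials are totally umbilic. On each of them $L=1/|\nabla\phi|$ is a non-zero constant times $\lambda(u)$.

Write $h=L^2d\phi^2+\bar h$. Let $\bar\nabla$ be the connection of an equipotential, and let $K=(2L)^{-1}\partial_\phi\bar h=H\bar h$ be its second fundamental form. We have the standard identities
\begin{align*}
\partial_\phi K_{AB}&=-\bar\nabla_A\bar\nabla_BL+L\left(K_{AC}K^C{}_B-\kappa\bar h_{AB}\right),\\
\bar\nabla_A\bar\nabla_Bu&=(\nabla^2u)_{AB}-n(u)K_{AB}.
\end{align*}
The first shows that $\bar\nabla^2L$, and hence $\bar\nabla^2\lambda(u)$, is a multiple of $\bar h$. The second shows the same for $\bar\nabla^2u$. By the chain rule,
\[
\frac{d^2\lambda}{du^2}\,\bar\nabla_Au\,\bar\nabla_Bu
\]
is a multiple of $\bar h_{AB}$. It has rank at most one on a surface, so it vanishes.

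If $k\neq k_\pm$, then (\ref{luu}) shows that $u$ is constant on each equipotential. If $k=k_\pm$, then $\lambda$ is constant. In both cases (\ref{cod}) shows that $|\nabla\phi|$ is constant on each equipotential, and Lemma \ref{parallel} gives $\phi=\varphi(z)$.

In case (i) we have $u=f(z)$, and (\ref{master}) is the stated equation for $f$. In case (ii) let $f$ be any solution of $f''=\lambda\varphi'^2$. Then $\nabla^2(u-f(z))\simeq0$, so $u-f(z)\in\Z$.
\end{proof}

\subsection{The case $k\neq2\pm\sqrt3$}

Here one may choose any $f$ with $(1-k)f''>0$ and values in the range of $u$, and then obtain $\varphi$ by a quadrature. In the notation of Ref.~\cite{Das}, $u$ is an affine function of $\Phi^{1-c}$, or of $\ln\Phi$ when $c=1$. Both families of that paper correspond to
\[
\kappa=0,\qquad z=r^2,\qquad f=C_{-1}z^{-1}+C_0z+C_1,\qquad C_{-1}\propto K^2 .
\]
The pole is the origin of their central singularity. Other choices of $f$ remove it, but Theorem \ref{rigid} will show that for $\kappa=0$ no choice gives an acceptable star.

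\subsection{The case $k=2\pm\sqrt3$}

Now (\ref{master}) is linear in $N^2$ and in the tensor $d\phi^2$. Electric fields with disjoint supports can therefore be added, even when their centres differ.

For a point $\mathbf{y}$ define
\[
w_{\mathbf y}(\mathbf{x})=\frac{|\mathbf{x}-\mathbf{y}|^2}{2\,\Omega(\mathbf{x})\,\Omega(\mathbf{y})}\in\Z .
\]
This equals $(1-\cos\sqrt\kappa\,d)/\kappa$, where $d$ is the $h$-distance from $\mathbf y$, with the usual interpretation for $\kappa\le0$. It satisfies
\begin{equation}
\nabla^2w=(1-\kappa w)h,\qquad |\nabla w|^2=w(2-\kappa w). \label{w}
\end{equation}
Write $w_0$ for the function centred at the origin and $w_j$ for those centred at $\mathbf{y}_1,\dots,\mathbf{y}_n$. Choose $c_j>0$ so that the sets $B_j=\{w_j\le c_j\}$ are disjoint closed balls. Choose smooth profiles $\varphi_j(s)$ with $\varphi_j=0$ for $s\ge c_j$ and $\varphi_j'\ne0$ for $0\le s<c_j$. For constants $\beta$ and $\epsilon$ put
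\begin{equation}
\phi=\epsilon\sum_{j=1}^n\varphi_j(w_j),\qquad
N^2=1+\beta w_0+\frac{4\epsilon^2}{1-k}\sum_{j=1}^n\int_{w_j}^{\infty}(s-w_j)\,\varphi_j'(s)^2\,ds . \label{islands}
\end{equation}
The second derivative of the $j$th integral with respect to $w_j$ is $\varphi_j'^2$, and $d\phi^2$ has no cross terms. Hence (\ref{ansatz}) and (\ref{islands}) give an exact solution wherever $N^2>0$.

We call the balls $B_j$ \emph{islands}. By Gauss's law each island has zero total charge. Outside the islands the solution is exactly the neutral spherical \emph{background} $N^2=u=1+\beta w_0$. Replacing balls while leaving their surroundings unchanged recalls the construction of Einstein and Straus \cite{ES}. Here, however, the background is inhomogeneous, and an island with $\mathbf y_j\neq0$ is not spherical about its own centre.

For the background, (\ref{w}) gives $\Delta u=3(\beta+\kappa-\kappa u)$ and $|\nabla u|^2=(u-1)(2\beta+\kappa-\kappa u)$. Substituting in (\ref{rho}) and (\ref{p}) and using $k^2=4k-1$, we find
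\begin{align}
32\pi\rho\,u^{2-k}&=(11-4k)\kappa u^2+2(1-2k)(\beta+\kappa)u+(8k-1)(2\beta+\kappa), \label{rhob}\\
32\pi p\,u^{2-k}&=-(7-2k)\kappa u^2+2(\beta+\kappa)u+(1-2k)(2\beta+\kappa). \label{pb}
\end{align}
Setting $u=1$ shows that the central density and pressure can be prescribed freely, through
\begin{equation}
\beta=\frac{8\pi}{3}(\rho_c+3p_c),\qquad \kappa=\frac{8\pi}{3}\left[(1-k)\rho_c-3kp_c\right]. \label{central}
\end{equation}
Many neutral spheres are known in isotropic coordinates (see, e.g., Refs.~\cite{Bayin,LL}), and we claim no novelty for the background itself.

\section{Boundary conditions}

By a \emph{star} we mean a solution on the closure of a bounded domain $D$, with smooth, connected and non-empty boundary, such that
\[
\rho>0\ \text{ and }\ p>0\ \text{ in }D,\qquad p=0\ \text{ on }\partial D .
\]
When (\ref{ansatz}) is imposed throughout the star, $D$ is a domain in $M_\kappa$. A \emph{spherical star} is a spherically symmetric one for which $D$ is a ball with a regular centre.

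In a spherically symmetric region write $g=d\ell^2+\xi^2d\omega^2$, where $\xi$ is the area radius and $d\omega^2$ is the unit round metric. A dot denotes $d/d\ell$. Put
\[
q=-\xi^2\dot\phi/N,\qquad m=\tfrac12\xi(1-\dot\xi^2),
\]
so that $q$ is the enclosed charge and $\dot q=4\pi\xi^2\sigma$. Where $\dot\xi>0$, the field equations are equivalent to the charged Tolman--Oppenheimer--Volkoff system
\begin{equation}
\frac{dm}{d\xi}=4\pi\xi^2\rho+\frac{q^2}{2\xi^2},\qquad
\frac{dU}{d\xi}=\frac{m+4\pi\xi^3p-q^2/(2\xi)}{\xi(\xi-2m)},\qquad
\frac{dp}{d\xi}=-(\rho+p)\frac{dU}{d\xi}+\frac{q}{4\pi\xi^4}\frac{dq}{d\xi}. \label{tov}
\end{equation}

Suppose that a star is spherically symmetric near its surface $\xi=R$, with $\dot\xi>0$ there. We attach the Reissner--Nordstr\"om exterior with
\begin{equation}
Q=q(R),\qquad M=m(R)+\frac{Q^2}{2R}, \label{match}
\end{equation}
and rescale $t$ so that $N$ is continuous. Then $m$ and $q$ are continuous. Since $p(R)=0$, the second equation in (\ref{tov}) shows that $dU/d\xi$ is continuous as well. The junction therefore carries no surface stress and no surface charge. It involves only the outer layer of the star.

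We shall need the following auxiliary inequality. In terms of the exterior it says that $M^2>Q^2$.

\begin{lemma}\label{MQ}
On the surface of any spherical star, $|dU|_g>E$.
\end{lemma}

\begin{proof}
Let $F=\xi^2\dot U$ and $Y=\dot\xi+\xi\dot U$. Equations (\ref{lapse}) and (\ref{euler}) and the radial Einstein equation read
\begin{gather*}
\dot F=4\pi\xi^2(\rho+3p)+\frac{q^2-F^2}{\xi^2},\qquad
\dot p=-(\rho+p)\dot U+\frac{\sigma q}{\xi^2},\\
\dot\xi^2+2\xi\dot\xi\dot U=1+8\pi p\xi^2-\frac{q^2}{\xi^2}.
\end{gather*}
For $W=N^2(F^2-q^2+8\pi p\xi^4)$ they give
\[
\dot W=32\pi N^2\xi^3p\,Y,\qquad Y^2=1+\frac{W}{N^2\xi^2}.
\]
At the centre $W=0$ and $Y=1$. As long as $Y>0$, the function $W$ increases strictly, and so $Y\ge1$. Hence $Y$ never vanishes, and $W>0$ on the surface. There $p=0$, so $F^2>q^2$.
\end{proof}

\section{The study of the solutions}

\subsection{Rigidity, and the case $\kappa=0$}

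\begin{theorem}\label{rigid}
Suppose that a star satisfies (\ref{ansatz}) throughout $D$. Then $k\neq1$, and the following statements hold.
\begin{enumerate}
\item[(a)] If $k\neq2\pm\sqrt3$, the star is spherical.
\item[(b)] $\kappa\neq0$. In particular, the metric (\ref{bayin}) describes no star, for any $a$ and $b$ and any charge distribution.
\end{enumerate}
\end{theorem}

\begin{proof}
For $k=1$ we have $8\pi p=-\kappa N^2$, which cannot be positive in $D$ and zero on $\partial D$.

(a) Let $D'\subset D$ be the set where $du$ and $d\phi$ do not both vanish. At a point of $D\setminus D'$, equation (\ref{master}) makes $\nabla^2u$ a multiple of $h$. This multiple is non-zero, because $\Delta_gN>0$ by (\ref{lapse}). Such points are therefore isolated, and $D'$ is connected and dense.

We claim that near each point of $D'$ both $u$ and $\phi$ are functions of some $z\in\Z$ with $dz\neq0$. Where $d\phi\neq0$ this is Theorem \ref{local}(i), which also shows that $du\wedge d\phi=0$ everywhere. Where $du\neq0$, it follows that $\phi$ is locally a function of $u$, so that $\nabla^2u$ is a combination of $h$ and $du^2$. The level surfaces of $u$ are then umbilic, and $|\nabla u|$ is constant on them. Lemma \ref{parallel} proves the claim.

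By the uniqueness in Lemma \ref{parallel} and the connectedness of $D'$, a single $z$ serves throughout $D'$. Equation (\ref{p}) then shows that $p$ is locally a function of $z$ in $D'$. By continuity,
\[
du\wedge dz=d\phi\wedge dz=dp\wedge dz=0\qquad\text{in }D.
\]
Let $\Sigma$ be a regular level surface of $z$ in $M_\kappa$ that meets $D$. On a component of $\Sigma\cap D$ the pressure is a positive constant, so this component cannot approach $\partial D$. It is thus open and closed in $\Sigma$, and $\Sigma\subset D$. As $D$ is bounded, the level surfaces are concentric spheres. As $\partial D$ is smooth and connected, $D$ is a ball, and $u$ and $\phi$ are radial.

(b) Suppose that $\kappa=0$. Eliminating $\Delta U$ between (\ref{rho}) and (\ref{p}) gives
\begin{equation}
8\pi\left[3kp-(1-k)\rho\right]=k(2-k)\,|dU|_g^2-(2k-1)E^2 . \label{identity}
\end{equation}

If $k=2+\sqrt3$, the left side is positive in $D$ and the right side is not, a contradiction.

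If $k=2-\sqrt3$, both terms on the right are non-negative, while the left side is non-positive on $\partial D$. Hence $dN=0$ on $\partial D$. This contradicts the integral of (\ref{lapse}) over $D$.

For any other $k$ the star is spherical by (a). At the centre the right side of (\ref{identity}) vanishes, so $k=\rho_c/(\rho_c+3p_c)$ lies in $(0,1)$. On the surface, (\ref{identity}) can be written as
\[
-8\pi(1-k)\rho=k(2-k)\left(|dU|_g^2-E^2\right)+(1-k^2)E^2 .
\]
The right side is positive by Lemma \ref{MQ}. Hence $\rho<0$ on the surface, which is again a contradiction.
\end{proof}

The failure of the solutions of Ref.~\cite{Das} to give acceptable stars is therefore not due to the particular electric field chosen there. It is forced by (\ref{bayin}).

\subsection{The case $k=2\pm\sqrt3$: exact stars with no symmetry}

We say that a star has \emph{no spatial symmetry} if the only isometries of the fluid region $\mathbb{R}\times D$ are $t\mapsto\pm t+t_0$. This refers to the metric alone; isometries are not assumed to preserve the electromagnetic field.

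\begin{lemma}\label{nosym}
Suppose that a spherical star coincides near its centre with a background (\ref{rhob})--(\ref{pb}), up to a constant factor in $N$. Then one can insert four islands (\ref{islands}) there so that, for all small $\epsilon\neq0$, the result is a star with no spatial symmetry.
\end{lemma}

\begin{proof}
Rescale $t$ so that the constant factor is one. Let $C\subset D$ be a closed convex $h$-ball of radius $d_0$ about the origin, on which the star equals the background. Choose four points $\mathbf y_1,\dots,\mathbf y_4$ at distinct distances less than $d_0/2$ from the origin, and not on one totally geodesic surface. Centre disjoint islands at these points, inside the interior of $C$.

On the islands, $\rho$ and $p$ converge uniformly to their positive background values as $\epsilon\to0$. Elsewhere nothing changes. So we have a star for small $\epsilon$. Since $\beta>0$ by (\ref{central}), the four values $N(\mathbf y_j)$ are distinct for small $\epsilon$.

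An isometry preserves the total energy--momentum tensor. Its eigenvalues are
\[
\rho+\frac{E^2}{8\pi}\ \ (\text{timelike}),\qquad -p+\frac{E^2}{8\pi},\qquad -p-\frac{E^2}{8\pi}\ \ (\text{twice}).
\]
As $\rho+p>0$, the timelike eigenvalue is simple. The isometry therefore preserves $E$ and, up to sign, the fluid velocity. It induces an isometry $\Psi$ of $(D,g)$ that preserves the acceleration $dU$. Hence $N\circ\Psi$ is a constant multiple of $N$, and comparing suprema gives $N\circ\Psi=N$. So $\Psi$ also preserves the metric $\tilde h=N^{2k}g$, which equals $h$ on $C$.

The isolated zeros of $E$ are exactly the four points $\mathbf y_j$. Indeed, $E$ has no other zero in the interior of an island, it vanishes on the rest of $C$, and it is radial outside $C$. Thus $\Psi$ permutes these points. It fixes each of them, because the values $N(\mathbf y_j)$ are distinct.

A curve from $\mathbf y_1$ to $\mathbf y_j$ that leaves $C$ has $\tilde h$-length greater than $d_0$, whereas the geodesic in $C$ has length less than $d_0$. This geodesic is thus the unique shortest curve, and $\Psi$ fixes it. The three geodesics with $j=2,3,4$ have independent tangents at $\mathbf y_1$, so $d\Psi$ is the identity there. Hence $\Psi$ is the identity. Finally, the original isometry preserves $N\,dt$ up to sign, so it is $t\mapsto\pm t+t_0$.
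\end{proof}

\begin{theorem}\label{explicit}
Let $k=2-\sqrt3$, $\kappa=1$, $\beta=2$, and
\[
D=\{1+2w_0<u_b\},\qquad u_b=\frac{3+2\sqrt6}{3+2\sqrt3}.
\]
Take any finite family of disjoint islands in $D$, with any profiles as above. For all sufficiently small $\epsilon$, the solution (\ref{ansatz}), (\ref{islands}) is a star with
\[
0<3p<\rho,\qquad |\sigma|<\rho\qquad\text{in }D,
\]
and it has a Schwarzschild exterior. The islands can be chosen so that it has no spatial symmetry. Stars with no spatial symmetry also exist for $k=2+\sqrt3$.

Consequently, the class (\ref{ansatz}) with exponent $k$ contains a non-spherical star if and only if $k=2\pm\sqrt3$.
\end{theorem}

\begin{proof}
For the background, (\ref{rhob}) and (\ref{pb}) give
\begin{align*}
32\pi p\,u^{2-k}&=-(3+2\sqrt3)u^2+6u+5(2\sqrt3-3),\\
32\pi(\rho-3p)\,u^{2-k}&=(32-10k)u^2-12(1+k)u+70k-20 .
\end{align*}
The first polynomial has $u_b>1$ as its only positive root, and it is positive on $[1,u_b)$. The second equals $48k>0$ at $u=1$ and increases for $u\geq1$. So the background is a star with $0<3p<\rho$.

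Its area radius is $\xi=u^{-k/2}\sqrt{w_0(2-w_0)}$, and
\[
\dot\xi=1-w_0-\frac{k\,w_0(2-w_0)}{u}.
\]
On the surface $w_0=(u_b-1)/2\approx0.111$, which gives $\dot\xi\approx0.843>0$. The matching (\ref{match}) therefore applies, with $Q=0$ and $2M/R=1-\dot\xi^2\approx0.29$.

The islands form a compact subset of $D$. On this set $\rho$ and $p$ change by $O(\epsilon^2)$ and $\sigma=O(\epsilon)$, so the strict inequalities hold for small $\epsilon$. The outer layer and the exterior are unchanged. Lemma \ref{nosym} gives the statement on symmetry.

For $k=2+\sqrt3$, fix $\rho_c>0$ and use (\ref{central}) with small $p_c>0$. The background pressure is a smooth function of $(u,p_c)$. At $u=1$ it equals $p_c$, and by (\ref{euler}) it has $dp/du=-(\rho_c+p_c)/2$ there. It therefore has a first zero close to $u=1$, up to which $\rho>0$ and $\dot\xi>0$. This is a spherical star with a Schwarzschild exterior, and Lemma \ref{nosym} applies to it.

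The last assertion now follows from Theorem \ref{rigid}.
\end{proof}

The inequalities $0<3p<\rho$ imply the weak, strong and dominant energy conditions for the fluid. These also hold for the total energy--momentum tensor, because the Maxwell field satisfies them. A constant rescaling of lengths gives any mass.

The integral in (\ref{islands}) is elementary for the profile $\varphi_j=(c_j-s)_+^3$, where $x_+=\max(x,0)$. It equals $\frac{3}{10}\varphi_j^2$. With $\Omega=1+r^2/4$ the solution is then
\begin{equation}
\begin{gathered}
ds^2=N^2dt^2-N^{2\sqrt3-4}\,\frac{d\mathbf{x}^2}{\Omega^2},\qquad
N^2=1+\frac{r^2}{\Omega}+\frac{3(1+\sqrt3)}{5}\,\phi^2,\\[4pt]
\phi=\epsilon\sum_{j=1}^n\left(c_j-\frac{|\mathbf{x}-\mathbf{y}_j|^2}{2\,\Omega(\mathbf{x})\,\Omega(\mathbf{y}_j)}\right)_+^3 .
\end{gathered}\label{closed}
\end{equation}
In this example the interior metric is $C^5$ and $\sigma$ is continuous, which is enough for the proofs above. It solves the field equations exactly for every $\epsilon$. Smallness of $\epsilon$ is used only for the inequalities and to keep the values $N(\mathbf y_j)$ distinct.

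\subsection{The case of an arbitrary spherical star}

We now drop (\ref{ansatz}) as a global assumption. By (\ref{central}), the backgrounds realize every central density and pressure. One of them can therefore be fitted into the centre of any spherical star.

\begin{theorem}\label{dense}
Let $\mathcal S$ be any spherical star, charged or neutral, and let $\eta>0$. There is a smooth charged perfect fluid star $\mathcal S'$ on the same domain with the following properties.
\begin{enumerate}
\item[(i)] $\mathcal S'$ coincides with $\mathcal S$ outside a central ball of area radius less than $\eta$. In particular, it has the same exterior and the same $M$, $Q$ and $R$.
\item[(ii)] The metric components and $\rho$, $p$, $E$ differ from those of $\mathcal S$ by less than $\eta$ everywhere. If $\mathcal S$ has $\sigma\equiv0$, then $\mathcal S'$ has $|\sigma|<\eta$.
\item[(iii)] $\mathcal S'$ has no spatial symmetry.
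\end{enumerate}
\end{theorem}

\begin{proof}
Near the centre we use $\xi$ as radial coordinate, and we compare metrics in the associated Cartesian coordinates. Regularity of $\mathcal S$ gives
\begin{equation}
m=\tfrac{4\pi}{3}\rho_c\xi^3+O(\xi^5),\quad \frac{dm}{d\xi}=4\pi\rho_c\xi^2+O(\xi^4),\quad q=O(\xi^3),\quad \frac{dq}{d\xi}=O(\xi^2), \label{est}
\end{equation}
and $p=p_c+O(\xi^2)$.

\emph{Step 1: fitting a background.} Fix $k=2-\sqrt3$. For $P\in I=[p_c/2,\,2p_c]$, let $\hat m(\xi;P)$ be the mass function of the background with central density $\rho_c$ and central pressure $P$. It is smooth in $(\xi,P)$ near $\xi=0$, and it obeys the first two estimates in (\ref{est}) uniformly in $P$.

Take a smooth function $\chi$ with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty)$. For small $\delta>0$ define
\[
m_\delta=\chi(\xi/\delta)\,m+\left[1-\chi(\xi/\delta)\right]\hat m,\qquad q_\delta=\chi(\xi/\delta)\,q .
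\]
We have $m-\hat m=O(\xi^5)$, and the derivative of the cut-off is $O(1/\xi)$. Hence $m_\delta$ and $q_\delta$ obey (\ref{est}) uniformly in $\delta$ and $P$. Define $\rho_\delta$ by the first equation in (\ref{tov}). Then $\rho_\delta=\rho_c+O(\xi^2)$.

The other two equations in (\ref{tov}) give an ordinary differential equation for the pressure $p_\delta$. On $[0,\delta/2]$ it is solved by the background pressure, and we continue this solution outwards. By (\ref{est}), its right side is $O(\xi)$ as long as $p_\delta$ remains in a fixed bounded interval. For small $\delta$ the solution therefore exists on $[0,\delta]$, depends continuously on $P$, and satisfies
\[
p_\delta=P+O(\delta^2)
\]
uniformly for $P\in I$. Since $p(\delta)=p_c+O(\delta^2)$, the difference $p_\delta(\delta)-p(\delta)$ has opposite signs at the two ends of $I$. We choose $P$ so that it vanishes. Then $P=p_c+O(\delta^2)$.

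For $\xi\geq\delta$ the differential equation is that of $\mathcal S$, so $p_\delta=p$ there. The coefficients are smooth, so $p_\delta$ is smooth. We obtain $U_\delta$ and $\phi_\delta$ by integrating inwards from their original values at $\xi=\delta$.

The result is a spherical star $\mathcal S_\delta$ that equals $\mathcal S$ for $\xi\geq\delta$. For $\xi\le\delta/2$ it equals a background, up to a constant factor in $N$ and an additive constant in $\phi$. Its density, pressure and metric components differ from those of $\mathcal S$ by $O(\delta^2)$, and its field strength differs by $O(\delta)$. If $\mathcal S$ is neutral, so is $\mathcal S_\delta$. Fix $\delta<\eta$ so small that all these differences are less than $\eta/2$.

\emph{Step 2: inserting the islands.} Apply Lemma \ref{nosym} to $\mathcal S_\delta$ within $\xi<\delta/2$. The resulting stars have no spatial symmetry, and they converge smoothly to $\mathcal S_\delta$ as $\epsilon\to0$. Any sufficiently small $\epsilon\neq0$ gives (i)--(iii).
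\end{proof}

The change is small and confined to the centre. Hence strict inequalities such as $p<\rho$ or $3p<\rho$ pass from $\mathcal S$ to $\mathcal S'$ when $\eta$ is small.

\section{Conclusions}

We have found the general local solution for static charged perfect fluids with spatial metric $N^{-2k}h$, and we have determined the exponents for which a star can fail to be spherical. In the flat case considered in Refs.~\cite{Bayin,Das}, no star with positive density and pressure exists. When $h$ is curved, spherical symmetry is forced for every exponent except $k=2\pm\sqrt3$. At these two values, charged islands can be placed at arbitrary positions inside a neutral star without changing anything outside them.

The resulting stars, such as (\ref{closed}), have isotropic positive pressure, a regular surface, an asymptotically flat exterior and no spatial symmetry. Their spatial slices are conformally flat, so Lindblom's theorem \cite{Lindblom} does not extend to charged fluids. Theorem \ref{dense} shows that such stars occur arbitrarily close to every spherical star, with zero total charge and arbitrarily small charge density if the original star is neutral. The Newtonian analogue is elementary, since there a small spherical charge distribution with zero total charge alters only the pressure. In general relativity the electric energy and stresses gravitate and the lapse varies across an island, and the exceptional exponents are what make an exact construction possible.

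As in Ref.~\cite{Das}, the density and pressure are obtained from the metric. We have not imposed a barotropic equation of state, and we make no claim about stability. The islands also contain charge of both signs. The present results do not decide whether a non-spherical star with positive pressure can have charge of one sign only, or a non-spherical exterior.

\end{document}
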